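\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Explicit error bounds of optimal order\\ for approximate Calabi--Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Douglas, G\'omez-Serrano, Lehmann, Platt and Qi computed a K\"ahler metric on the Fermat quartic with Monge--Amp\`ere residual at most $5\cdot10^{-20}$ and proved that it lies within $1.553\cdot10^{-4}$ of the Calabi--Yau metric. We lower this bound to $6.9\cdot10^{-18}$ and bound the first derivative of the error by $1.5\cdot10^{-13}$. The main tool is an explicit existence criterion, valid in every dimension and proved with the K\"ahler--Ricci flow. It turns a residual $\eps$ with bounded gradient into an error $O(\eps\log(1/\eps))$. We show that this rate is optimal on every Calabi--Yau manifold of dimension at least two, and we determine the sharp asymptotic constant.
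\end{abstract}

\tableofcontents

\section{Introduction}

Yau's theorem \cite{Yau} provides a Ricci-flat metric in each K\"ahler class of a Calabi--Yau manifold, but no formula for it. Since \cite{HW,Don}, calculations involving this metric have relied on numerical approximations. Their quality is measured by the residual in the Monge--Amp\`ere equation, whereas applications need the distance to the true metric.

Several results relate the two. A small residual implies closeness of potentials \cite{Kol}, closeness of distance functions under a lower Ricci bound \cite{GSS}, and closeness of metrics if it is small in a H\"older norm \cite{DPQB}. These results do not give numerical constants. A computer-assisted comparison with a K\"ahler--Einstein metric was carried out for the third del Pezzo surface in \cite{BHHPW}. The closest earlier work is that of Douglas, G\'omez-Serrano, Lehmann, Platt and Qi \cite{DGLPQ} on the Fermat quartic
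\[
M=\{X_0^4+X_1^4+X_2^4+X_3^4=0\}\subset\mathbb{CP}^3 .
\]
They construct a K\"ahler form $\omega$ whose residual $f$ satisfies $|f|\le5\cdot10^{-20}$, and a Calabi--Yau form $\omega+\ddb u$ with
\begin{equation}\label{old}
\|\ddb u\|_{C^0(M,g)}\le1.553\cdot10^{-4},\qquad \|u\|_{\mathscr X}\le1.551\cdot10^{-4}.
\end{equation}
The norm of $\mathscr X$ is recalled in Section~\ref{sec:input}. We know of no later improvement of \eqref{old}.

More than fifteen orders of magnitude separate the residual from \eqref{old}. Moreover, the proof requires a residual below $3.47\cdot10^{-19}$ in $L^2$, and its nonlinear estimate is specific to surfaces; see \cite{JM} for a discussion of threefolds. We make three contributions.
\begin{enumerate}
\item We recover thirteen of the lost orders of magnitude for the same form $\omega$, and control one more derivative. No new computer calculation is needed.
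\item We prove an explicit existence criterion in all dimensions. About the numerical metric it needs only bounds for the residual and its gradient, and a two-sided comparison with a reference metric. On the quartic it applies already to residuals of size $10^{-4}$.
\item We prove that the resulting rate is the best possible.
\end{enumerate}

\begin{theorem}\label{main}
Let $\omega$ be the K\"ahler form of \cite[Theorem 1.1]{DGLPQ}, with metric $g$ and residual $f$. Let $u$ be the function of mean zero for which $\omega+\ddb u$ is Calabi--Yau. Then
\[
0.7\,\|f\|_{C^0}\le\|\ddb u\|_{C^0(M,g)}\le6.9\cdot10^{-18}.
\]
Furthermore,
\[
\|u\|_{C^0}\le5.6\cdot10^{-20},\qquad
\|\nabla^g(\ddb u)\|_{C^0(M,g)}\le1.5\cdot10^{-13},\qquad
\|u\|_{\mathscr X}\le1.22\cdot10^{-6}.
\]
\end{theorem}

The bound $6.9\cdot10^{-18}$ is $138$ times the certified residual bound; we do not claim that this factor is optimal. A value $|f|\approx4.06\cdot10^{-21}$ is reported at one point in \cite[\S2.2]{DGLPQ}, which corresponds to a lower bound of $2.8\cdot10^{-21}$.

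To state the criterion, let $M$ be any compact connected complex manifold of dimension $m\ge2$ with a holomorphic volume form $\Omega$ and a K\"ahler form $\omega_0$. Let $G$ be a finite, possibly trivial, group of holomorphic isometries of $\omega_0$. For a K\"ahler form $\omega$ put $\mu_\omega=\omega^m/m!$, let $\hat\mu$ be the multiple of $i^{m^2}\Omega\wedge\bar\Omega$ with the same volume, and set
\[
F=\log(\mu_\omega/\hat\mu),\qquad f=1-e^{-F}.
\]
Fix $0<\alpha<\beta$ and define
\begin{equation}\label{constants}
\begin{gathered}
q=\frac\beta\alpha,\qquad \ell=\frac{q-1}{\log q},\qquad \Theta=m(1-\ell+\ell\log\ell),\\
A=2+\Bigl(1+\frac1{8m}+\Theta+\frac{\sqrt m}2(q-\ell)\Bigr)^{1/2}.
\end{gathered}
\end{equation}
Let $\Rm^0=(R^0_{i\bar lj}{}^k)$ be the curvature of $\omega_0$. Choose $K,D>0$ such that
\begin{equation}\label{KD}
\sqrt m\,|\Rm^0|_H\le K^2\ \text{ for all Hermitian }\alpha g_0\le H\le\beta g_0,
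\qquad \sqrt\beta\,\diam(M/G,\omega_0)<D .
\end{equation}
Any $K$ with $K^2\ge\sqrt{mq}\,\alpha^{-1}\sup|\Rm^0|_{g_0}$ is admissible.

\begin{theorem}\label{criterion}
Let $\omega$ be a $G$-invariant K\"ahler form with $|F|\le\eps$ and $|dF|_g\le L$, where $\eps,L>0$. Put
\[
\delta=\eps\Bigl[(2+\sqrt{2\Theta})\log^+\frac{L}{2K\eps}+A(2+KD)\Bigr],
\]
and suppose that $e^{\delta}\alpha\,\omega_0<\omega<e^{-\delta}\beta\,\omega_0$. Then there is a smooth $G$-invariant function $u$ such that $\omega+\ddb u$ is a Ricci-flat K\"ahler form and
\[
\|\ddb u\|_{C^0(M,g)}\le e^\delta-1,\qquad \osc u\le\tfrac12\eps D^2 .
\]
\end{theorem}

Here $\log^+=\max\{\log,0\}$. The proof does not use Yau's theorem. The next result shows that the logarithm cannot be removed.

\begin{theorem}\label{sharp}
Let $\omega_*$ be a Ricci-flat K\"ahler form on $M$. For a real $(1,1)$-form $h$, let $\|h\|_{\rm op}$ be the supremum over $M$ of the moduli of its eigenvalues relative to $\omega_*$. Let $\mathcal E(\eps)$ be the supremum of $\|\omega-\omega_*\|_{\rm op}$ over all K\"ahler forms $\omega\in[\omega_*]$ with $\frac12\omega_*\le\omega\le2\omega_*$, $|F|\le\eps$ and $|dF|_g\le1$. Then
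\[
\lim_{\eps\to0}\frac{\mathcal E(\eps)}{\eps\log(1/\eps)}=4\Bigl(1-\frac1m\Bigr)^m .
\]
\end{theorem}

We start the K\"ahler--Ricci flow at $\omega$ and bound the length of its trajectory. Convergence of this flow is due to Cao \cite{Cao}; see \cite{CL} for a recent proof. We use the following known ideas.
\begin{itemize}
\item Calabi's third-order identity, in the form of Phong--\v Se\v sum--Sturm \cite{PSS}. Sherman and Weinkove \cite{SW} combined it with a trace identity to bound the curvature by $C/t$, with $C$ unspecified.
\item The smoothing of the Ricci potential, as in \cite{Bando,PSSW}.
\item Integration against the conjugate heat kernel, as in \cite{Per,HN}.
\item The two-point maximum principle of Andrews and Clutterbuck \cite{AC,And}.
\end{itemize}
The constants stay small because we control the term $\Rm*\Ric$ by the Cauchy--Schwarz inequality between two space-time integrals. This needs neither an atlas nor any bound on the derivatives of $g$.

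The plan of the paper is the following.
\begin{itemize}
\item Section~\ref{sec:input} lists the results that we take from \cite{DGLPQ}.
\item Section~\ref{sec:geometry} evaluates \eqref{constants} and \eqref{KD} for the quartic.
\item Section~\ref{sec:flow} contains the flow estimates and the proofs of Theorems~\ref{criterion} and~\ref{main}.
\item Appendix~\ref{sec:sharp} proves Theorem~\ref{sharp}.
\end{itemize}

\section{The approximate Calabi--Yau metric}\label{sec:input}

In this section and the next, $M$ is the Fermat quartic and $\omega_0$ is the restricted Fubini--Study form, scaled to volume one. The group $G$ is generated by permuting the coordinates and multiplying them by fourth roots of unity. The form $\omega$ of Theorem~\ref{main} is $G$-invariant and has volume one.

\begin{proposition}[{\cite[\S\S2.2, 3.2, D.5]{DGLPQ}}]\label{input}
The following bounds hold.
\begin{enumerate}
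\item[(i)] $|f|\le5\cdot10^{-20}$ and $|df|_g\le3.37\cdot10^{-16}$.
\item[(ii)] $0.5966\,\omega_0\le\omega\le2.177\,\omega_0$.
\item[(iii)] The eigenvalues of $\Ric_g$ relative to $g$ have modulus at most $1.335\cdot10^{-12}$.
\item[(iv)] $\diam(M/G,\omega_0)\le\frac{2}{\sqrt{\pi\sqrt2}}\bigl(\sqrt3(\frac\pi4-\arctan3^{-1/4})+\frac14+\frac\pi8+\frac{\log2}4\bigr)<0.998$.
\end{enumerate}
\end{proposition}

Items (i)--(iii) are computer-assisted. Our $C^0$ bounds use only (i), (ii) and (iv).

The next statement is needed only for the $\mathscr X$-norm. Let $R=7.85\cdot10^{-6}$, and let primes denote the scaled H\"older norms of \cite[\S4.3]{DGLPQ}. Then
\[
\|u\|_{\mathscr X}=R^{-2}\|u\|'_{C^{2,1/2}}+44R^{-13/6}\|u\|_{L^2_2},
\]
where $\|u\|_{L^2_2}$ is the sum of the $L^2$-norms of $u$, its gradient and its Hessian.

\begin{proposition}[{\cite[\S\S3.4, 4.3--4.6]{DGLPQ}}]\label{input2}
The first nonzero eigenvalue of $-\Delta_g$ on $G$-invariant functions is at least $4.5$, and $\|f\|'_{C^{0,1/2}}\le5.4\cdot10^{-20}$. Every smooth $G$-invariant $u$ of mean zero satisfies
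\[
R^{-2}\|u\|'_{C^{2,1/2}}\le153\|\Delta_gu\|'_{C^{0,1/2}}+55R^{-13/6}\|u\|_{L^{24}},
\qquad
\|Q(u)\|'_{C^{0,1/2}}\le1.503\|u\|_{\mathscr X}^2,
\]
where $Q(u)=(\ddb u)^2/\omega^2$.
\end{proposition}

The constant $55$ bounds the expression $2\cdot29.23\,(2/\pi^2)^{1/24}K_0^{1/12}$ from \cite[\S4.4]{DGLPQ}, in which $K_0<1.001$.

\section{Bounding geometric quantities}\label{sec:geometry}

We write $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$. The squared norm of a tensor with complex indices is the sum of the squared moduli of its components in a unitary frame. For real $(1,1)$-forms this is the norm used in \cite{DGLPQ}. We choose
\[
\alpha=0.585,\qquad \beta=2.223,\qquad q=3.8 .
\]

\begin{proposition}\label{FS}
If $\alpha g_0\le H\le\beta g_0$, then $|\Rm^0|_H\le200\sqrt2$.
\end{proposition}

\begin{proof}
We first work with $\omega_{\rm FS}=\ddb\log|X|^2$. Its volume is $8\pi^2$, so $\omega_{\rm FS}=2\sqrt2\pi\,\omega_0$.

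Fix $[X]\in M$ with $|X|=1$. Put $p_j=\sum_a|X_a|^{2j}$ and $n=(\bar X_a^3)_a/\sqrt{p_3}$. The equation of $M$ gives $X\perp n$, so we can choose a unitary basis $X,n,e_1,e_2$ of $\mathbb C^4$. Let $\mathcal B(v,w)=\sum_aX_a^2v_aw_a$. In the coordinates $[X+z_1e_1+z_2e_2+wn]$, the quartic is the graph
\[
w=\tfrac12b_{ij}z_iz_j+O(|z|^3),\qquad b_{ij}=-3\mathcal B(e_i,e_j)/\sqrt{p_3}.
\]
Expanding the potential $\log(1+|z|^2+|w|^2)$ to fourth order gives
\[
R_{i\bar lj\bar k}=\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl}-b_{ij}\overline{b_{kl}} .
\]
We have $|\mathcal B|^2=p_2$ and $\mathcal B(X,n)=\sqrt{p_3}$. Chebyshev's sum inequality gives $p_2=p_1p_2\le4p_3$. Hence
\[
|b|^2\le9(p_2-2p_3)/p_3\le18 .
\]

Let $\alpha g_{\rm FS}\le H\le\beta g_{\rm FS}$. Choose $e_1,e_2$ so that $H=\operatorname{diag}(1/\sigma_1,1/\sigma_2)$ with $\sigma_1=r\sigma_2\le1/\alpha$ and $1\le r\le3.8$. Expand
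$|\Rm^0|_H^2=\sum\sigma_i\sigma_j\sigma_l\sigma_k^{-1}|R_{i\bar lj\bar k}|^2$.
The mixed terms are negative multiples of $|b_{ij}|^2$, so
\[
|\Rm^0|_H^2\le6(\sigma_1^2+\sigma_2^2)+\Bigl(\sum\sigma_i\sigma_j|b_{ij}|^2\Bigr)\Bigl(\sum\frac{\sigma_l}{\sigma_k}|b_{kl}|^2\Bigr).
\]
Choose $y\in[0,1]$ with $y|b|^2=2(1-1/r)|b_{12}|^2$. The first bracket is at most $\sigma_1^2|b|^2(1-y)$. The second equals $|b|^2(1+\frac{r-1}2y)$. Since $(1-y)(1+1.4y)\le36/35$, we obtain
\[
|\Rm^0|_H^2\le\alpha^{-2}\bigl(12+324\cdot\tfrac{36}{35}\bigr)<(18.6/\alpha)^2 .
\]
Rescaling to volume one multiplies the norm by $2\sqrt2\pi$, and $2\pi\cdot18.6/0.585<200$.
\end{proof}

Thus $K=20$ is admissible, and by Proposition~\ref{input}(iv) so is $D=1.49$. Also $\ell=2.0973\ldots$, $\Theta\le0.913$ and $A\le3.784$. For the quartic, the number $\delta$ of Theorem~\ref{criterion} therefore satisfies
\begin{equation}\label{deltaquartic}
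\delta\le\eps\Bigl(120.4+3.352\log^+\frac{L}{40\eps}\Bigr).
\end{equation}

\section{Perturbation theory along the K\"ahler--Ricci flow}\label{sec:flow}

We return to the setting of Theorem~\ref{criterion}. Let $\omega(t)$ solve
\[
\partial_t\omega(t)=-\Ric(\omega(t))=\ddb F(t),\qquad F(t)=\log(\mu_{\omega(t)}/\hat\mu),\qquad\omega(0)=\omega .
\]
The solution exists for a short time and is unique, hence $G$-invariant. In Sections~\ref{ss:conv}--\ref{ss:decay} we work on an interval $[0,T)$ on which
\begin{equation}\label{pinch}
\alpha\,\omega_0\le\omega(t)\le\beta\,\omega_0 .
\end{equation}

\subsection{Conventions}\label{ss:conv}

Norms refer to $g(t)$, and $\nabla,\bar\nabla$ are the $(1,0)$ and $(0,1)$ parts of its connection. We set
\[
\Box=\partial_t-g^{j\bar k}\partial_j\partial_{\bar k}=\partial_t-\tfrac12\Delta_g,\qquad
\rho=|\Ric|=|F_{j\bar k}|,\qquad \Psi=\Gamma-\Gamma^0,\qquad S=|\Psi|^2 .
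\]
Here $\Gamma,\Gamma^0$ are the Christoffel symbols of $g(t),g_0$. For real functions, $|\partial F|^2=\frac12|dF|^2$. We write $\Rm_{\bar l}$ for the tensor $R_{i\bar lj}{}^k$ with $l$ fixed, so that $\nabla_{\bar l}\Psi=\Rm^0_{\bar l}-\Rm_{\bar l}$.

We use the following standard evolution equations \cite{PSS,SoW}. They are written in a $g(t)$-unitary frame in which $g_0=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$.
\begin{gather}
\Box F=0,\qquad \Box F^2=-2|\partial F|^2,\qquad \Box|\partial F|^2=-|\nabla\partial F|^2-\rho^2,\label{eF}\\
\Box\rho^2\le-2|\nabla\Ric|^2+2|\Rm|\rho^2,\qquad
\Box|\Rm|^2\le-2|\nabla\Rm|^2+6|\Rm|^3,\label{eR}\\
\Box S=-|\nabla\Psi|^2-|\bar\nabla\Psi|^2-2\Re\sum_l(\nabla_l\Rm^0_{\bar l},\Psi),\label{eS}\\
\Box\sum_j\sigma_j=-\sum_{i,j,k}\sigma_k|\Psi^k_{ij}|^2+\sum_{i,j}\sigma_jR^0_{i\bar ij}{}^j,\qquad
\Box\sum_j\log\sigma_j=\sum_{i,j}R^0_{i\bar ij}{}^j.\label{eT}
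\end{gather}
The constants in \eqref{eR} arise because, in an evolving unitary frame, the equation for $\Ric$ has one quadratic term and the equation for $\Rm$ has three. By Kato's inequality,
\begin{equation}\label{kato}
\Box\rho\le|\Rm|\rho,\qquad \Box|\Rm|\le3|\Rm|^2 .
\end{equation}
In such inequalities the norm $|\cdot|$ on the left is replaced by $(|\cdot|^2+\gamma)^{1/2}$, and $\gamma\to0$ at the end. By \eqref{eF}, $\sup|F|$ and $\sup|dF|$ are nonincreasing.

Fix $x\in M$ and $t\in(0,T)$. For $0\le s<t$ let $e^{-\phi(s)}\mu_{\omega(s)}$ be the conjugate heat kernel measure based at $(x,t)$. It is a probability measure, and we write $\av{v}$ for the integral of $v(\cdot,s)$ against it. Every smooth function $v$ satisfies
\begin{equation}\label{duhamel}
v(x,t)=\av{v}\big|_{s=0}+\int_0^t\av{\Box v}\,ds .
\end{equation}
Our time is twice the usual Ricci flow time. In this normalisation, Perelman's bound \cite[Proposition 1.2]{Per} reads $\av{|d\phi|^2+\operatorname{Scal}}\le2m/(t-s)$. The maximum principle gives the usual lower bound $\operatorname{Scal}\ge-2m/s$ for the Riemannian scalar curvature. Together these yield
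\begin{equation}\label{fisher}
\av{|\partial\phi|^2}\le\frac{mt}{s(t-s)} .
\end{equation}

\subsection{Estimate of the curvature}

With $z=K^2t$, define
\begin{equation}\label{N}
N(t)=2z+\Bigl(\Theta+\sqrt m\,(q-\ell)z+\bigl(4+\tfrac1{2m}\bigr)z^2\Bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{curv}
For all $(x,t)\in M\times(0,T)$,
\[
tS(x,t)+\int_0^ts\av{|\Rm|^2}\,ds\le N(t)^2 .
\]
\end{proposition}

\begin{proof}
Put $k=K^2/\sqrt m$, so that $|\Rm^0|\le k$ along the flow.

\textbf{Estimate of $S$ in the mean.}
Let $x_j=\beta\sigma_j\in[1,q]$ and $V=\sum_j(x_j-\ell\log x_j)$. The convex function $x-\ell\log x$ equals $1$ at both ends of $[1,q]$ and has its minimum at $\ell$. So $V$ takes values in an interval of length $\Theta$. Since $\ell\le(q+1)/2$, we have $|x_j-\ell|\le q-\ell$. Thus \eqref{eT} gives
\[
\Box V\le-S+\sum_{i,j}(x_j-\ell)R^0_{i\bar ij}{}^j\le-S+m(q-\ell)k .
\]
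By \eqref{duhamel},
\begin{equation}\label{meanS}
\int_0^t\av S\,ds\le\Theta+\sqrt m\,(q-\ell)z .
\end{equation}

\textbf{Removing the derivative of $\Rm^0$.}
Define a $(0,1)$-form by $\xi_{\bar l}=(\Rm^0_{\bar l},\Psi)$. Then $|\xi|\le k\sqrt S$ and
\[
\sum_l(\nabla_l\Rm^0_{\bar l},\Psi)=\sum_l\nabla_l\xi_{\bar l}-(\Rm^0,\Rm^0-\Rm).
\]
Insert this into \eqref{eS} and use $|\bar\nabla\Psi|=|\Rm^0-\Rm|$. The result is
\[
\Box S=-|\nabla\Psi|^2-|\Rm|^2+|\Rm^0|^2-2\Re\sum_l\nabla_l\xi_{\bar l}.
\]
Let $Z$ be the maximum of $\sqrt{sS}$ on $M\times[0,t]$. We integrate the last term by parts and apply \eqref{fisher}:
\[
\av{\Box S}\le-\av{|\Rm|^2}+k^2+2\av{|\xi||\partial\phi|}
\le-\av{|\Rm|^2}+k^2+\frac{2kZ\sqrt{mt}}{s\sqrt{t-s}} .
\]

\textbf{Conclusion.}
Applying \eqref{duhamel} to $sS$ and using \eqref{meanS}, we get
\begin{equation}\label{quadratic}
tS(x,t)+\int_0^ts\av{|\Rm|^2}\,ds\le\Theta+\sqrt m\,(q-\ell)z+\frac{z^2}{2m}+4zZ .
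\end{equation}
The right side is independent of $x$ and nondecreasing in $t$, so it also bounds $Z^2$. This quadratic inequality gives $Z\le N(t)$. For $Z=N(t)$ the right side of \eqref{quadratic} equals $N(t)^2$.
\end{proof}

\subsection{Estimate of the Ricci tensor}

\begin{proposition}\label{ric}
Suppose that $|F(0)|\le\eps$ and $|dF(0)|\le L$. Then at time $t\in(0,T)$,
\[
\rho\le\frac{(1+N(t))L}{\sqrt{2t}},\qquad
\rho\le\Bigl(1+\frac{N(t)}{\sqrt2}\Bigr)\frac\eps t,\qquad
|\Rm|\le\frac{\sqrt2N(t)+3N(t)^2}t .
\]
\end{proposition}

\begin{proof}
By \eqref{eF}, $\Box|\partial F|^2\le-\rho^2$ and $\Box(F^2+2s|\partial F|^2)\le-2s\rho^2$. Hence
\[
\int_0^t\av{\rho^2}\,ds\le\frac{L^2}2,\qquad \int_0^ts\av{\rho^2}\,ds\le\frac{\eps^2}2 .
\]
Apply \eqref{duhamel} to $s\rho$, $s^2\rho$ and $s^2|\Rm|$. By \eqref{kato}, the Cauchy--Schwarz inequality and Proposition~\ref{curv},
\begin{align*}
t\rho(x,t)&\le\int_0^t\av{\rho+s|\Rm|\rho}\,ds\le\bigl(\sqrt t+\sqrt t\,N(t)\bigr)\frac L{\sqrt2},\\
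t^2\rho(x,t)&\le\int_0^t\av{2s\rho+s^2|\Rm|\rho}\,ds\le\bigl(\sqrt2\,t+tN(t)\bigr)\frac\eps{\sqrt2},\\
t^2|\Rm|(x,t)&\le\int_0^t\av{2s|\Rm|+3s^2|\Rm|^2}\,ds\le\sqrt2\,tN(t)+3tN(t)^2 .\qedhere
\end{align*}
\end{proof}

Put $\tau=1/(2K^2)$, so that $1+N(\tau)=A$. For $t\ge\tau$ we may apply Proposition~\ref{ric} to the flow started at time $t-\tau$. This gives
\begin{equation}\label{tail}
\sup\rho(t)\le AK\sup|dF(t-\tau)| .
\end{equation}

\subsection{Decay of the residual}\label{ss:decay}

The following is the argument of \cite{AC,And}, applied to the quotient distance.

\begin{proposition}\label{decay}
We have $\int_0^T\sup|dF(t)|\,dt\le\eps D$ and $\int_0^T\osc F(t)\,dt\le\frac12\eps D^2$.
\end{proposition}

\begin{proof}
Let $\varphi(r,t)$ solve $\varphi_t=\frac12\varphi''$ on $[0,D/2]$ with
\[
\varphi(0,t)=0,\qquad\varphi'(D/2,t)=0,\qquad\varphi(r,0)=\min\{\eps,Lr\}.
\]
It is continuous, smooth for $t>0$, and nondecreasing in $r$. Let $\bar d_t(x,y)$ be the $g(t)$-distance between the orbits of $x$ and $y$. By \eqref{KD} and \eqref{pinch}, $\bar d_t<D$. We claim that for every $\gamma>0$,
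\[
W=F(y,t)-F(x,t)-2\varphi(\bar d_t(x,y)/2,t)-\gamma t\le0 .
\]
This holds at $t=0$, because $F$ is $G$-invariant. If it fails later, then $W$ has a positive maximum on some $M\times M\times[0,T']$, at a point with $t>0$ and $\bar d_t(x,y)>0$. Moving $y$ in its orbit, we may assume that a unit speed geodesic $c$ from $x$ to $y$ has length $\bar d_t(x,y)$. Since $\varphi'\ge0$, the point remains a maximum if $\bar d_t$ is replaced by the length of a variation of $c$.

We vary $c$ along each of $2m-1$ orthonormal parallel normal fields, and also by extending both ends equally. Summing the second derivative conditions and using the second variation formula gives
\[
\Delta_gF(y)-\Delta_gF(x)\le2\varphi''-\varphi'\int_c\Ric(c',c') .
\]
The length of $c$ has time derivative $-\frac12\int_c\Ric(c',c')$. The condition on the time derivative therefore gives
\[
0\le\tfrac12\bigl(\Delta_gF(y)-\Delta_gF(x)\bigr)-2\varphi_t+\tfrac12\varphi'\int_c\Ric(c',c')-\gamma\le-\gamma .
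\]
This contradiction proves the claim.

Letting $\gamma\to0$, we find $\sup|dF(t)|\le\varphi'(0,t)$ and $\osc F(t)\le2\varphi(D/2,t)$. The proposition follows by integrating the identities
\[
\frac d{dt}\int_0^{D/2}\varphi\,dr=-\tfrac12\varphi'(0,t),\qquad
\frac d{dt}\int_0^{D/2}r\varphi\,dr=-\tfrac12\varphi(D/2,t)
\]
and using $\varphi\ge0$ and $\varphi(\cdot,0)\le\eps$.
\end{proof}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $T>0$ be maximal such that the flow exists and satisfies \eqref{pinch} on $[0,T)$. We first show that
\begin{equation}\label{length}
\int_0^T\sup\rho(t)\,dt\le\delta .
\end{equation}
By \eqref{tail} and Proposition~\ref{decay}, times $t\ge\tau$ contribute at most $AKD\eps$.

For times $t\le\tau$ put $t_0=2\eps^2/L^2$. If $t_0\ge\tau$, the first bound of Proposition~\ref{ric} gives a contribution of at most $AL\sqrt{2\tau}\le2A\eps$.

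Suppose that $t_0<\tau$, and let $a=\sqrt\Theta=N(0)$. By \eqref{N}, $N$ is a convex function of $\sqrt t$, so $N(t)-a\le(N(\tau)-a)\sqrt{t/\tau}$ on $[0,\tau]$. We use the first bound of Proposition~\ref{ric} for $t\le t_0$, where $L/\sqrt{2t}\le\eps/t$, and the second for $t\ge t_0$. The contribution is at most
\begin{multline*}
(1+a)\int_0^{t_0}\frac{L\,dt}{\sqrt{2t}}
+\Bigl(1+\frac a{\sqrt2}\Bigr)\int_{t_0}^\tau\frac{\eps\,dt}t
+\int_0^\tau(N(t)-a)\frac{\eps\,dt}t\\
\le2(1+a)\eps+(2+\sqrt{2\Theta})\,\eps\log\frac L{2K\eps}+2(N(\tau)-a)\eps .
\end{multline*}
The first and last terms add up to $2A\eps$. This proves \eqref{length}.

Integrating the flow equation now gives, for $t<T$,
\[
e^{-\delta}\omega\le\omega(t)\le e^\delta\omega,\qquad |\omega(t)-\omega|_{g(0)}\le e^\delta-1 .
\]
By hypothesis, \eqref{pinch} therefore holds with a uniform margin. A K\"ahler--Ricci flow that is uniformly equivalent to a fixed metric has uniform bounds on all derivatives away from $t=0$ (apply \cite[Corollary 1.2]{SW} on time intervals of bounded length). If $T$ were finite, the flow and \eqref{pinch} would thus extend beyond $T$. Hence $T=\infty$.

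By \eqref{length}, $\omega(t)$ converges uniformly, and by the derivative bounds it converges smoothly. Since $\int e^{F(t)}\hat\mu=\int\hat\mu$, the function $F(t)$ has a zero. By Proposition~\ref{decay}, the nonincreasing function $\sup|F(t)|$ is then integrable and tends to zero. So $u=\int_0^\infty F(t)\,dt$ converges uniformly, and $\osc u\le\frac12\eps D^2$. The limit of the flow is $\omega+\ddb u$, so $u$ is smooth, and its volume form is $\hat\mu$.
\end{proof}

\begin{corollary}
Let $\omega$ be any $G$-invariant K\"ahler form on the Fermat quartic with $0.5966\,\omega_0\le\omega\le2.177\,\omega_0$, $|F|\le10^{-4}$ and $|dF|_g\le1$. Then $[\omega]$ contains a Ricci-flat form within $C^0$-distance $0.015$ of $\omega$.
\end{corollary}

\begin{proof}
By \eqref{deltaquartic}, $\delta<0.014$. Moreover $0.585\,e^{0.014}<0.5966$ and $2.177\,e^{0.014}<2.223$.
\end{proof}

\subsection{Estimate of the connection}

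For the rest of this section, $\omega$ is the form of Theorem~\ref{main}. Since $F=-\log(1-f)$, Proposition~\ref{input}(i) allows
\[
\eps=5.001\cdot10^{-20},\qquad L=3.371\cdot10^{-16}.
\]
Then $\log(L/(40\eps))<5.13$, and \eqref{deltaquartic} gives
\begin{equation}\label{delta}
\delta\le137.6\,\eps<6.89\cdot10^{-18}.
\end{equation}
By Proposition~\ref{input}(ii), Theorem~\ref{criterion} applies. We have $\tau=1/800$ and $N(\tau)\le2.784$. Write $\bar t=\min\{t,\tau\}$. Proposition~\ref{ric}, applied from time $t-\bar t$, gives
\begin{equation}\label{pointwise}
|\Rm|\le27.2/\bar t,\qquad \rho\le2.97\,\eps/\bar t .
\end{equation}

\begin{lemma}\label{short}
For $t\le t_1:=4\cdot10^{-8}$ we have $\rho\le2.6\cdot10^{-12}$.
\end{lemma}

\begin{proof}
We use a later metric of the flow as the reference metric. Fix $0<t\le t_1$, so that $t\le\sqrt t\le\tau$. By the first bound of Proposition~\ref{ric},
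\[
e^{-d}\omega(\sqrt t)\le\omega(s)\le e^d\omega(\sqrt t)\quad\text{for }s\le\sqrt t,\qquad d=2\cdot10^{-15}\,t^{1/4}.
\]
Apply Proposition~\ref{ric} with $\omega(\sqrt t),e^{-d},e^d$ in place of $\omega_0,\alpha,\beta$, and mark the new constants by primes. Then $q'-\ell'\le3d$ and
$\Theta'=2\int_{\ell'}^{q'}(1-\ell'/x)\,dx\le9d^2$.
By \eqref{pointwise} we may take $K'^2=40/\sqrt t$. Thus \eqref{N} gives
\[
N'(t)\le3d+200\sqrt t\le3t^{1/4},
\]
and so $|\Rm|\le5t^{-3/4}$ at time $t$. It follows that $\int_0^{t_1}\sup|\Rm|\,dt<0.283$. By \eqref{kato}, the maximum principle and Proposition~\ref{input}(iii),
\[
\rho\le e^{0.283}\sqrt2\cdot1.335\cdot10^{-12}<2.6\cdot10^{-12}.\qedhere
\]
\end{proof}

\begin{proposition}\label{connection}
We have $\int_0^\infty\sup|\nabla\Ric|\,dt\le1.03\cdot10^{-13}$.
\end{proposition}

\begin{proof}
In an evolving unitary frame, the heat operator applied to $R_{i\bar j}$ gives $R_{i\bar jk\bar l}R_{l\bar k}$. Commuting this operator with $\nabla$ adds one contraction of $\Rm$ with $\nabla\Ric$ for each of the two indices of $\Ric$, and no other terms \cite{Ham}. Hence
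\begin{equation}\label{gradRic}
\Box|\nabla\Ric|\le3|\Rm||\nabla\Ric|+|\nabla\Rm|\rho .
\end{equation}
Fix $t>0$. Put $w=\bar t/29$, $I=[t-w,t]$ and $\rho_*(t)=\sup_{M\times I}\rho$. By \eqref{pointwise}, $|\Rm|\le1/w$ on $I$. So \eqref{eR} and \eqref{duhamel} give
\[
\int_I\av{|\nabla\Ric|^2}\,ds\le\tfrac32\rho_*^2,\qquad
\int_I\av{|\nabla\Rm|^2}\,ds\le\tfrac72w^{-2}.
\]
Now apply \eqref{duhamel} on $I$ to $(s-t+w)|\nabla\Ric|$. By \eqref{gradRic} and Cauchy--Schwarz,
\[
w|\nabla\Ric|(x,t)\le\int_I\av{4|\nabla\Ric|+w\rho_*|\nabla\Rm|}\,ds\le6.8\sqrt w\,\rho_* .
\]
Therefore $|\nabla\Ric|\le37\rho_*/\sqrt{\bar t}$. We integrate $\rho_*/\sqrt{\bar t}$ over three ranges.
\begin{itemize}
\item On $[0,t_1]$, Lemma~\ref{short} gives at most $2\sqrt{t_1}\cdot2.6\cdot10^{-12}=1.04\cdot10^{-15}$.
\item On $[t_1,2\tau]$, \eqref{pointwise} gives $\rho_*\le3.1\eps/\bar t$. The integral is at most $6.2\eps/\sqrt{t_1}<1.56\cdot10^{-15}$.
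\item On $[2\tau,\infty)$, \eqref{tail} and the monotonicity of $\sup|dF|$ give $\rho_*\le AK\sup|dF(t-2\tau)|$. By Proposition~\ref{decay} the integral is at most $AKD\eps/\sqrt\tau<1.6\cdot10^{-16}$.
\end{itemize}
The sum is at most $2.76\cdot10^{-15}$, and $37\cdot2.76<103$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{main}]
By Calabi's uniqueness theorem, $u$ agrees up to a constant with the function given by Theorem~\ref{criterion}. Write $h=\ddb u$.

\textbf{The $C^0$ bounds.}
By \eqref{delta}, $|h|_g\le e^\delta-1<6.9\cdot10^{-18}$. Since $u$ has mean zero, $|u|\le\frac12\eps D^2<5.6\cdot10^{-20}$. Let $h_1,h_2$ be the eigenvalues of $h$ relative to $\omega$. The Monge--Amp\`ere equation reads
\begin{equation}\label{MA}
\tfrac12\Delta_gu=h_1+h_2=-f-h_1h_2,\qquad h_1h_2=Q(u).
\end{equation}
Hence $|f|\le\sqrt2|h|+\frac12|h|^2\le|h|/0.7$, which is the lower bound.

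\textbf{The $C^1$ bound.}
Along the flow, $\partial_t\Gamma^k_{ij}=-\nabla_iR_j{}^k$. Denote the limit by the superscript $\infty$. For the connection of $g$ we have $\nabla_ih_{j\bar l}=(\Gamma^\infty-\Gamma(0))^k_{ij}\,g^\infty_{k\bar l}$. The norm of $\nabla^gh$ in $T^*M\otimes\Lambda^2T^*M$ is $\sqrt2|\nabla h|$. By Proposition~\ref{connection},
\[
|\nabla^gh|_g\le\sqrt2\,e^{3\delta}\cdot1.03\cdot10^{-13}<1.5\cdot10^{-13}.
\]

\textbf{The $\mathscr X$-norm.}
By \eqref{MA}, $\|\Delta_gu\|_{L^2}\le1.001\cdot10^{-19}$. The spectral gap, the Bochner formula and Proposition~\ref{input}(iii) give
\[
\|u\|_{L^2_2}\le\Bigl(\frac1{4.5}+\frac1{\sqrt{4.5}}+1+10^{-12}\Bigr)\|\Delta_gu\|_{L^2}\le1.7\cdot10^{-19}.
\]
Let $U=\|u\|_{\mathscr X}$, and note that $R^{-13/6}<1.152\cdot10^{11}$. By Proposition~\ref{input2} and \eqref{MA},
\begin{align*}
U&\le306\,(5.4\cdot10^{-20}+1.503U^2)+1.152\cdot10^{11}\,(55\cdot5.6\cdot10^{-20}+44\cdot1.7\cdot10^{-19})\\
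&\le460U^2+1.217\cdot10^{-6}.
\end{align*}
This forces $U\le1.22\cdot10^{-6}$ or $U\ge2\cdot10^{-3}$. The second alternative is excluded by \eqref{old}.
\end{proof}

\appendix
\section{The sharp rate}\label{sec:sharp}

The logarithm comes from the classical failure of singular integrals to be bounded on $L^\infty$. In this appendix $\|\cdot\|$ is the supremum norm for $\omega_*$, taken to be $\|\cdot\|_{\rm op}$ on $(1,1)$-forms.

Let $d\theta$ be the uniform probability measure on $S^{2m-1}\subset\mathbb C^m$, and put $Y(\theta)=|\theta_1|^2-1/m$. The set $\{|\theta_1|^2>s\}$ has measure $(1-s)^{m-1}$. Hence $Y$ has mean zero and
\[
2m\int|Y|\,d\theta=4m\int_{1/m}^1(1-s)^{m-1}ds=4\Bigl(1-\frac1m\Bigr)^m=:c_m .
\]

\begin{lemma}
There is $C=C(M,\omega_*)$ such that the following holds for all small $r_1>0$. Let $v$ be smooth, $h=\ddb v$ and $\psi=\tr_{\omega_*}h$. In holomorphic normal coordinates centred at any $x\in M$,
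\begin{equation}\label{CZ}
\Bigl|h_{1\bar1}(x)+2m\int_0^{r_1}\!\!\int Y(\theta)\psi(r\theta)\,d\theta\,\frac{dr}r\Bigr|
\le Cr_1^{-2}\|\psi\|+Cr_1^2\|h\| .
\end{equation}
Consequently, for $0<r_0<r_1$,
\begin{equation}\label{log}
(1-Cr_1^2)\|h\|\le\bigl(c_m\log(1/r_0)+Cr_1^{-2}\bigr)\|\psi\|+Cr_0\|d\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We choose the normal coordinates with bounds uniform in $x$. Normalise $v$ to have mean zero. The Green function is integrable, so $\|v\|\le C\|\psi\|$. On the coordinate ball $B_{r_1}$ we have $\psi^0:=\sum_jv_{j\bar j}=\psi+O(|z|^2\|h\|)$. Let $w$ be the Newtonian potential of $4\psi^0$ on this ball. By \cite[Lemma 4.2]{GT},
\[
w_{1\bar1}(0)=\frac{\psi^0(0)}m-2m\int_0^{r_1}\!\!\int Y(\theta)\psi^0(r\theta)\,d\theta\,\frac{dr}r .
\]
The function $v-w$ is harmonic, so its second derivatives at $0$ are bounded by $Cr_1^{-2}\|v\|+C\sup|\psi^0|$. This proves \eqref{CZ}.

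For \eqref{log}, choose $x$ and the coordinates so that $|h_{1\bar1}(x)|=\|h\|$. Split the integral at $r_0$, and replace $\psi$ by $\psi-\psi(x)$ for $r<r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write $\lambda=\log(1/\eps)$. For $\omega_*+h$ with $h$ small,
\begin{equation}\label{taylor}
F=\psi+O(|h|^2),\qquad dF=d\psi+O(|h||\nabla h|).
\end{equation}

\textbf{Upper bound.}
For small $\eps$, Theorem~\ref{criterion} applies to every admissible $\omega$, with $\omega_0=\omega_*$, $\alpha=1/3$, $\beta=3$, $L=1$ and trivial $G$. By uniqueness the flow converges to $\omega_*$. Put $h=\omega(\eps^2)-\omega_*$. By Proposition~\ref{ric}, \eqref{length} and Proposition~\ref{curv}, respectively,
\[
\|\omega(\eps^2)-\omega\|=O(\eps),\qquad\|h\|=O(\eps\lambda),\qquad\|\nabla h\|=O(1/\eps),
\]
uniformly in $\omega$. The bounds on $F$ and $dF$ persist along the flow. So \eqref{taylor} gives $\|\psi\|\le(1+o(1))\eps$ and $\|d\psi\|=O(\lambda)$. Taking $r_0=\eps/\lambda$ in \eqref{log}, we obtain
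\[
\limsup_{\eps\to0}\frac{\mathcal E(\eps)}{\eps\lambda}\le\frac{c_m}{1-Cr_1^2}.
\]
Now let $r_1\to0$.

\textbf{Lower bound.}
Fix $\gamma\in(0,1)$. Choose a smooth function $\zeta$ on the sphere with $|\zeta|\le1$ and $-2m\int Y\zeta\,d\theta\ge c_m-\gamma$. Put $r_0=\eps\lambda$. Let $\chi(r)\in[0,1]$ be a cutoff supported in $(r_0/2,r_1)$, equal to one on $[r_0,r_1/2]$, with $|\chi^{(j)}|\le C_jr^{-j}$. For small $r_1$, the mean $c$ of $\chi\zeta$ over $M$ satisfies $|c|\le\gamma$. Solve
\[
\tr_{\omega_*}\ddb v=\psi:=(1-\gamma)\eps(\chi\zeta-c),
\]
and put $h=\ddb v$. Then $\|\psi\|\le(1-\gamma^2)\eps$ and $\|d\psi\|=O(1/\lambda)$.

By \eqref{log}, $\|h\|\le2c_m\eps\lambda$ for small $\eps$. The Schauder estimate in $C^{3,1/2}$ gives $\|\nabla h\|=O(\eps r_0^{-3/2})$, so $\|h\|\|\nabla h\|\to0$. By \eqref{taylor}, $\omega_*+h$ is therefore admissible for small $\eps$. Finally, \eqref{CZ} yields
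\[
\liminf_{\eps\to0}\frac{\mathcal E(\eps)}{\eps\lambda}\ge(1-\gamma)(c_m-\gamma)-2c_mCr_1^2 .
\]
Let $r_1\to0$ and then $\gamma\to0$.
\end{proof}

\end{document}
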